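\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\br}[1]{\langle #1\rangle}

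\title[Exact Carath\'eodory Numbers]{The multidimensional truncated Moment Problem: Exact Carath\'eodory Numbers in fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Carath\'eodory number of the moment problem for forms of degree $2d$ on real projective $n$-space, when $n$ is fixed, even and larger than an absolute constant, and $d$ is large. It equals $\binom{n+2d}{n}-(n+1)^2$. For odd $n$ it is this number or one more. For both parities, this number is the exact maximum over the boundary of the moment cone. The lower bound comes from a non-negative form $p$ with finitely many zeros on which no form of degree $2d$ vanishes, apart from the combinations of the $x_i\partial_jp$. The upper bound uses the projective group and the hairy ball theorem.
\end{abstract}

\noindent\textbf{Key words:} truncated moment problem, Carath\'eodory number, non-negative form, Hilbert function, sums of even powers

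\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A truncated moment sequence of length $N$ can be represented by at most $N$ atoms \cite{Ric57,Tch57}. The number of atoms needed in the worst case is the Carath\'eodory number. It bounds the size of positive cubature rules. For forms it is Reznick's width of the cone of sums of even powers of linear forms \cite{Rez92}. Exact values are known for univariate and quadratic polynomials, in a few small cases, and on elliptic curves, see \cite{Rez92,Kun14,Sch17,dDS18b,BBS24}.

Consider forms of degree $2d$ on $\PP^n$, so that $N=\binom{n+2d}{n}$. Building on the use of grids in \cite{RS18,dDS18a}, di~Dio and Kummer \cite{dDK21} proved the lower bound
\[N-n\binom{n+d}{n}+\binom n2 ,\]
see also \cite{GHK23}. For fixed $n$ this misses $N$ by a positive proportion, whereas the general upper bounds of \cite{dDS18a,dDS18b} are only slightly smaller than $N$.

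Here we close this gap. There is an absolute constant $n_0$ such that for $n\geq n_0$ and $d\geq d_0(n)$ the Carath\'eodory number is
\[\cat_{n,2d}\quad=\quad\binom{n+2d}{n}-(n+1)^2\qquad\text{if $n$ is even,}\]
and is this number or one more if $n$ is odd (Theorem~\ref{thm:main}). The lower bound holds on every subset of $\R^n$ with interior points, and on $\R^n$ the upper bound holds outside a nowhere dense set of moment sequences (Corollary~\ref{cor:affine}). We do not decide between the two values for odd $n$, we do not treat small $n$, and we have not computed $n_0$.

The upper bounds are proved in Section~\ref{sec:upper}. For the lower bound we perturb the sum of squares $\sum q(x_i)^2$ whose zeros form a grid. We add $\varepsilon w$, where $w$ is non-negative on the grid and has many simple zeros there (Section~\ref{sec:w}). This moves the zeros off the grid. In Section~\ref{sec:rank} we show that, to first order, the grid and $w$ have only projective deformations. A perturbative argument of this kind leaves $\varepsilon$ and the quadratic form in the $q(x_i)$ free. In Section~\ref{sec:lower} they are fixed by $\binom{n+1}2$ further zeros outside the grid. These appear when $\varepsilon$ is about $n^{-d}$, while all our estimates lose only $C^d$ with $C$ independent of $n$. This is why $n$ has to be large.

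\section{Preliminaries}

\subsection{Truncated Moment Problem}
Let $n\geq2$, let $\PP^n$ be the real projective space, and put
\[\cA=\R[x_0,\dots,x_n]_{2d},\qquad N=\dim\cA,\qquad k=N-(n+1)^2 .\]
For closed $Z\subseteq\PP^n$ let $I(Z)\subseteq\cA$ consist of the forms vanishing on $Z$, and let $\cS(Z)\subseteq\cA^*$ be the convex cone generated by the evaluations $l_x$ at unit vectors representing points of $Z$. It is closed and pointed, of dimension $HF_Z=N-\dim I(Z)$. The moment cone is $\cS=\cS(\PP^n)$. For $s\in\cS$, let $\cat(s)$ be the least number of evaluations of which $s$ is a conic combination, and put $\cat_{n,2d}=\max\cat(s)$. By compactness the sets $\{\cat\leq j\}$ are closed. We write $\cZ(p)$ for the real zero set of $p$ and $\fg=\mathfrak{gl}_{n+1}$ for the span of the operators $x_i\partial_j$.

\begin{lem}[cf.\ {\cite[Thm.\ 18]{dDS18b}}]\label{lem:zero}
If $p\geq0$ has a finite zero set $Z$, then $\cat(s)=HF_Z$ for some $s\in\cS(Z)$.
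\end{lem}
\begin{proof}
All representing measures of an $s\in\cS(Z)$ are supported on $Z$. The finitely many subspaces spanned by fewer than $HF_Z$ points of $Z$ do not cover $\cS(Z)$.
\end{proof}

\subsection{Polynomials on a Grid}
Outside Section~\ref{sec:upper}, $n$ exceeds a large absolute constant, $\nu=\lceil\sqrt n\,\rceil$, and $d\to\infty$ with $n$ fixed. The letter $C$ denotes \emph{absolute} constants. We write $a\lesssim b$ if $|a|\leq C^db$ for all large $d$, and $a\asymp b$ if also $b\lesssim|a|$. The symbols $O$, $o$ and $\poly(d)$ may depend on $n$, except in $O(1/\nu)$ and $O(1/n)$. Thus $\poly(d)\lesssim1$ and $C^d\nu^{-d/10}\to0$.

Let $V_T$ be the space of polynomials of degree at most $T$ in $x_1,\dots,x_n$. Put
\begin{gather*}
S=\{-\tfrac{d-1}2,-\tfrac{d-3}2,\dots,\tfrac{d-1}2\},\qquad\Gamma=S^n,\qquad\Lambda=\Gamma+\Z^n,\\
q(t)=d^{-d}\prod_{s\in S}(t-s),\qquad\br x=1+|x|/d .
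\end{gather*}
Then $q'\asymp1$ on $S$ and $\br x\leq\nu$ on $\Gamma$.

Let $\beta_M$ be the symmetric binomial distribution on $\{-\frac M2,\dots,\frac M2\}$. It is sub-Gaussian with variance proxy $M/4$, and $\beta_M(t)\geq(M+1)^{-1}\exp(-Ct^2/M)$ on its support. Its monic orthogonal (Krawtchouk) polynomials satisfy
\begin{equation}\label{eq:kraw}
tK_b=K_{b+1}+\tfrac14b(M+1-b)K_{b-1}.
\end{equation}
So the zeros of $K_b$ have modulus at most $\sqrt{bM}$, and $\|K_b\|^2$ is within a factor $C^b$ of $(bM)^b$.

Let $\cH=L^2(\Gamma,\beta_{d-1}^{\otimes n})$. We identify its elements with the polynomials of degree $<d$ in each variable. Let $\cH_{\leq T}$ be the image of $V_T$ and $\cH_t=\cH_{\leq t}\ominus\cH_{\leq t-1}$. Taking leading forms identifies $\bigoplus\cH_t$ with $\cG=\R[x]/(x_1^d,\dots,x_n^d)$. For $d\leq T\leq5d$, $g\in\cH_{\leq T}$ and complex $x$ we have
\begin{equation}\label{eq:point}
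g(x)\lesssim\|g\|\br x^T,\qquad\|\br\cdot^T\|\lesssim1 .
\end{equation}
Indeed, $|K_a(t)|/\|K_a\|\leq C^a(1+|t|/\sqrt{ad})^a$. By concavity of the logarithm and Cauchy--Schwarz, a product of such terms of total degree at most $T$ is bounded by $C^T(1+|x|/\sqrt{Td})^T$. The second estimate follows from $\int\exp(|x|^2/d)\leq2^n$. Note also that the points of $\Gamma$ with $|z|\leq Cd$ have weight $\asymp1$.

The next lemma is the $\mathfrak{sl}_2$ argument behind the Lefschetz property of $\cG$, see \cite{Sta80,Pro82}.

\begin{lem}\label{lem:sl2}
Let $\ell=\sum_{i\in I}\pm x_i$ and $M=|I|(d-1)$. There are subspaces $\cN_a\subseteq\cH_a$ such that $m\otimes\phi\mapsto m\,\phi(\ell)$ is an isometry from $\bigoplus_a\cN_a\otimes L^2(\beta_{M-2a})$ onto the functions of $(x_i)_{i\in I}$. It maps $m\otimes K_b$ to the element of $\cH_{a+b}$ corresponding to $m\ell^b\in\cG$.
\end{lem}
\begin{proof}
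By \eqref{eq:kraw}, multiplication by $2t$ on $L^2(\beta_M)$ is the sum of the raising and lowering operators of the irreducible unitary representation of dimension $M+1$. Decompose the tensor product over $i\in I$, and let $\cN_a$ consist of the lowest weight vectors of degree $a$.
\end{proof}

\subsection{Approximate Solutions}
The first lemma is Cramer's rule.

\begin{lem}\label{lem:cramer}
If an integer matrix $B$ has $O(1)$ columns and entries of size $\poly(d)$, then $\dist(v,\ker B)\leq\poly(d)\|Bv\|_\infty$.\qed
\end{lem}

The second says that a vertex survives a small nonlinear perturbation, even if too many constraints meet there.

\begin{lem}\label{lem:vertex}
On a Euclidean space consider at most $K$ functions $f_j=c_j+\lambda_j+\psi_j$. Here $c_j\geq0$, the $\lambda_j$ are linear of norm at most $K$, and the $\psi_j$ are real and extend holomorphically to the complex unit ball with $|\psi_j|\leq\kappa\leq1/(100K^4)$. Assume that
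\[|v|\leq K\max\{|\lambda_j(v)|:c_j=0\}\quad\text{for all }v,\]
and that some $v_0$ with $|v_0|\leq K$ has $\lambda_j(v_0)\geq1$ for all $j$. Then there is a $v$ with $|v|<1$ such that all $f_j(v)\geq0$ and the differentials of those $f_j$ that vanish at $v$ span the dual space.
\end{lem}
\begin{proof}
Minimize $\Phi(v)=\sum_{c_j=0}\lambda_j(v)-|v|^2/K$ on the set where $|v|\leq\frac12$ and all $f_j\geq0$. On this set $\Phi\geq|v|/(2K)-2K\kappa$. It contains $\kappa v_0$, where $\Phi\leq K^3\kappa$. So a minimizer $v$ has $|v|\leq6K^4\kappa<\frac14$. Cauchy's estimates bound the first and second derivatives of $\psi_j$ at $v$ by $2\kappa$ and $8\kappa$. Suppose that a unit vector $v'$ is annihilated by $df_j$ whenever $f_j(v)=0$. Then both points $v\pm tv'+5\kappa t^2v_0$ satisfy all constraints for small $t$. The mean of $\Phi$ at these points is at most $\Phi(v)-t^2/K+10\kappa K^3t^2+O(t^4)<\Phi(v)$, a contradiction.
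\end{proof}

\section{Upper Bounds from the Projective Group}\label{sec:upper}

In this section $n\geq2$ and $d>(n+1)^2$. We iterate the device of subtracting an atom until the boundary is reached, used in \cite[Prop.\ 8]{dDS18b}, and keep track of the remaining symmetry.

\begin{prop}\label{prop:tower}\
\begin{enumerate}[i)]
\item $\cat\leq k+1$ on $\cS$, and $\cat\leq k$ on $\partial\cS$.
\item Let $\cat(s)=k$, and let $p\geq0$ be a nonzero form with $s(p)=0$. Then $I(\cZ(p))=\fg p$, and $s$ lies in the relative interior of $\cS(\cZ(p))$.
\end{enumerate}
\end{prop}
\begin{proof}
Start with $s_0=s$, $Z_0=\PP^n$ and $\fh_0=\fg$. Suppose that $s_{j-1}\in\cS(Z_{j-1})$, where $Z_{j-1}\neq\emptyset$ is invariant under the flows of $\fh_{j-1}$. If $s_{j-1}$ is on the relative boundary of this cone, put $s_j=s_{j-1}$ and call the step \emph{free}. Otherwise subtract one atom in $Z_{j-1}$ to reach a relative boundary point $s_j$. Choose $p_j\notin I(Z_{j-1})$ with $p_j\geq0$ on $Z_{j-1}$ and $s_j(p_j)=0$. Put
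\[Z_j=Z_{j-1}\cap\cZ(p_j),\qquad\fh_j=\{\xi\in\fh_{j-1}:\xi p_j\in\R p_j+I(Z_{j-1})\}.\]
Then $s_j\in\cS(Z_j)$, and $Z_j$ is invariant under $\fh_j$. Since $p_j$ is minimal on $Z_{j-1}$ at the points of $Z_j$, we have $\fh_{j-1}p_j\subseteq I(Z_j)$. Hence
\[\delta_j:=(HF_{Z_{j-1}}-HF_{Z_j})-(\dim\fh_{j-1}-\dim\fh_j+1)\geq0 .\]
The process ends with $Z_J=\emptyset$ and $s_J=0$. If $f$ steps were free, summation gives
\[\cat(s)\leq J-f=k+\dim\fh_J-\sum\delta_j-f .\]

Suppose that $\fh_J$ contains a non-scalar matrix $\xi$. Let $Z_j$ be the first set consisting of fixed points of its flow. Some $2\times2$ minor $Q$ of $(x,\xi x)$ is nonzero at infinitely many points of $Z_{j-1}$, and $Q$ vanishes on $Z_j$. The multiples of $Q$ show that $HF_{Z_{j-1}}-HF_{Z_j}\geq2d-1$. Thus $J\leq k+2(n+1)^2+1-2d<k$.

Otherwise $\dim\fh_J=1$. This proves (i), because the first step is free on $\partial\cS$. For (ii) take $p_1=p$. Equality forces $\delta_1=0$ and $f=1$, and these are the two assertions.
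\end{proof}

\begin{thm}\label{thm:hairy}
If $n$ is even, then $\cat_{n,2d}\leq k$.
\end{thm}
\begin{proof}
Let $W=\{s\in\partial\cS:\cat(s)=k\}$. It is open in the $(N-1)$-manifold $\partial\cS\setminus\{0\}$.

Step i): \emph{Each $s\in W$ annihilates only one ray of non-negative forms.} By Proposition~\ref{prop:tower}, all such forms $p$ expose the same face, so $\fg p$ is a fixed space $I$. If there were two rays, some line $(p_t)$ missing $0$ would meet the cone of these forms exactly for $0\leq t\leq1$. Then $\fg p_t\subseteq I$ for all $t$, with equality near $t=1$. Since $\dot p_t\in I$, the $p_t$ with $t$ near $1$ lie in one orbit of $G=\mathrm{GL}_{n+1}(\R)$. So they are all non-negative, a contradiction.

Step ii): \emph{This ray varies continuously, locally inside one $G$-orbit.} Let $O$ be the orbit of such a ray. The pairs consisting of a ray $\R_{>0}p\in O$ and a relative interior point of $\cS(\cZ(p))$ form a manifold of dimension $(\dim\fg p-1)+(N-\dim\fg p)=N-1$. Its projection to $\partial\cS$ is injective over $W$ by Step i). The claim follows from invariance of domain.

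Step iii): Suppose that $\cat(s)=k+1$, so that $s$ is an interior point. For $x$ in the unit sphere $S^n$, let $s-c(x)l_x$ be the point where the ray in direction $-l_x$ leaves $\cS$. It depends continuously on $x$ and lies in $W$. We obtain a continuous family of rays $\R_{>0}p_x$ in one orbit $O$. Moreover $c(x)p_x(x)=s(p_x)>0$.

For a form $p$ representing a ray in $O$, let $f$ be the product of its irreducible factors whose real zero sets have dimension $n-1$. Then $f^2$ divides $p$, so $\deg f\leq d$. Since $\dim I(\cZ(p))\leq(n+1)^2$, the set $Z'(p)=\cZ(p)\setminus\cZ(f)$ is not empty. It has dimension at most $n-2$.

Let $\phi:D^n\to S^n$ collapse the boundary of the disc to a point $x_0$. Lifting $y\mapsto\R_{>0}p_{\phi(y)}$ to $G$ gives continuous unit vectors $z(y)$ representing points of $Z'(p_{\phi(y)})$. As $z(y)\neq\pm\phi(y)$, their projections to $\phi(y)^\perp$ form a nowhere vanishing section of $\phi^*TS^n$. On $\partial D^n$ it is therefore a map $S^{n-1}\to x_0^\perp\setminus\{0\}$ of degree $\pm\chi(S^n)=\pm2$. But this map misses a ray, because $\dim Z'(p_{x_0})\leq n-2$. This is a contradiction.
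\end{proof}

\section{A Polynomial that is non-negative on the Grid}\label{sec:w}

We construct $w=w_1w_2\rho$ of degree $2d$ as a product of factors $f(f-1)$ with $f$ integer valued on $\Lambda$. As for the hypermetric inequalities \cite{DL97}, this gives $w\geq0$ on $\Lambda$.

\subsection{Two Families of parallel Hyperplanes}
Let the class $I_2$ consist of the last $\lfloor n/3\rfloor$ indices and the class $I_1$ of the others. Put $L_b=\sum_{i\in I_b}x_i$, $L=L_1+L_2$ and $L'=L_1-L_2$. Then $L(\Lambda)=L'(\Lambda)=j_0+\Z$ with $j_0\in\{0,\frac12\}$. Let $J$ and $J'$ be initial segments of
\[j_0,\ j_0+1,\ j_0+\nu,\ j_0+\nu+1,\ j_0+2\nu,\ j_0+2\nu+1,\ \dots\]
of even lengths $d-O(1)$, to be fixed below. Put
\[w_1=\prod_{j\in J}\frac{L-j}{\nu d},\qquad w_2=\prod_{j\in J'}\frac{L'-j}{\nu d}.\]
Their derivatives $w_1'$, $w_2'$ with respect to $L$, $L'$ are $\asymp1$ at the roots. Let $\one=(1,\dots,1)$, $\mu=20/\nu$ and
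\[\Omega=\{z\in\Gamma:|z-\mu d\one|\leq3d\}.\]
On $\Omega$ we have $L\geq10\nu d$, $L'\geq3\nu d$ and $w_1w_2\asymp1$.

\subsection{Further Hyperplanes}
Call a primitive integer linear form \emph{admissible} if it equals $KL+\sum c_ix_i$ with $\sum|c_i|\leq K$ and is not proportional to $L$. An example is $\ell_*=n^2L+\sum_i i\,x_i$. Admissible forms are projectively Zariski dense, also within the pencil spanned by two of them. So we can fix a finite set $\cL$ of pairwise non-proportional admissible forms, consisting of $\ell_*$ and of disjoint linearly dependent triples, such that:
\begin{enumerate}[(L1)]
\item no $\ell\neq\ell_*$ in $\cL$ vanishes on a subspace $\{\ell_*=x_i=x_l=0\}$;
\item a homogeneous vector field $\eta$ of degree at most $1000$ with $\ell\mid\ell(\eta)$ for all $\ell\in\cL$ is a polynomial multiple of the field $x$;
\item a form of degree at most $1000$ vanishing on the common kernel of each triple is zero.
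\end{enumerate}
Choose $c_\ell\in\ell(\Lambda)$ within $2$ of $\ell(\mu d\one)$, such that for each triple the three hyperplanes $\ell=c_\ell+\frac12$ have no common point. Put $\omega_\ell=(\ell-c_\ell)(\ell-c_\ell-1)$. Then
\begin{equation}\label{eq:strip}
\omega_\ell(x)\leq0\quad\Longrightarrow\quad|L(x)-\mu nd|\leq|x|_\infty+\mu d+3 .
\end{equation}

\subsection{A Paraboloid}
Put
\[x^*=\tfrac{3d-1}2\one\in\Lambda,\qquad\bb=(1+\tfrac1n,\ 2-\tfrac1n,\ \tfrac32-\mu,\dots,\tfrac32-\mu).\]
The line $x^*-td\bb$ meets the convex hull of $\Gamma$ only for $|t-1|\leq1/n$. At $t=1$ it lies inside the hull, at distance $d/n-O(1)$ from the boundary and within $d$ of $\mu d\one$. As $d\to\infty$, locally uniformly in complex $\zeta$,
\begin{equation}\label{eq:limits}
\frac{q(x_i^*+\zeta_i)}{q(x_i^*)}\to2^{\zeta_i},\qquad\frac{w_1w_2(x^*+\zeta)}{w_1w_2(x^*)}\to\exp\alpha(\zeta).
\end{equation}
Here $\alpha=\alpha_1L+\alpha_2L'$, where $\alpha_1L(\one)$ and $\alpha_2L'(\one)$ are $\frac23+O(1/\nu)$. Hence
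\[\alpha(\one)=\tfrac43+O(1/\nu)<\log4,\qquad\alpha(\bb)=2+O(1/\nu).\]
Extend the primitive positive multiple of $\bb$ to a basis of $\Z^n$, and let $\zeta=(\tau,y)$ be the corresponding coordinates. Put $r=\binom{n+1}2$ and $2^\zeta=(2^{\zeta_i})_i$.

\begin{lem}\label{lem:model}
There are $\Psi\in\Z[y]$, whose leading form is a positive multiple of a positive power of $|y|^2$, and a positive definite quadratic form $A^*$ with the following property. For $f=\tau+\Psi(y)$ the function
\[F_A(\zeta)=A(2^\zeta)+\exp(\alpha(\zeta))\,f(\zeta)(f(\zeta)-1)\]
with $A=A^*$ is non-negative and has exactly $r$ zeros $\zeta^j$. They are nondegenerate, and the functionals $A\mapsto A(2^{\zeta^j})$ are linearly independent.
\end{lem}
\begin{proof}
First take $A=a|\cdot|^2$. The functions
\[\theta(\zeta)=\log\sum_i4^{\zeta_i}-\alpha(\zeta),\qquad\Theta(s,y)=\min_{0<\phi<1}\big(\theta(\phi-s,y)-\log(\phi(1-\phi))\big)\]
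are smooth and convex, and the minimum is nondegenerate. The condition $F_A\geq0$ means $\log a+\Theta(\Psi(y),y)\geq0$ for all $y$. Since $\theta\geq\zeta_1\log4-\alpha(\zeta)$ and $(1+\frac1n)\log4<\alpha(\bb)$, we have $\Theta\geq cs-O(1+|y|)$ with $c>0$. Let $y^0=(\frac12,\dots,\frac12)$. Choose $s^0$ with $\partial_s\Theta(s^0,y^0)>0$ and put $a=\exp(-\Theta(s^0,y^0))$. On a small closed ball $B$ around $y^0$, the largest root $s_*(y)$ of $\log a+\Theta(\cdot,y)$ is smooth and simple.

Let $\zeta(y)=(\phi-s_*(y),y)$ with the minimizing $\phi$. It satisfies
\[\partial_\tau\theta(\zeta)=\frac{1-2\phi}{\phi(1-\phi)},\qquad\log a+\theta(\zeta)=\log(\phi(1-\phi)).\]
The first equation determines $\phi$ and is invariant under translation of $\zeta$ along $\one$. The function $\theta$ is strictly increasing in this direction. So $y\mapsto\zeta(y)$ is injective modulo $\R\one$, hence open. Therefore every neighbourhood of $y^0$ contains points $y^1,\dots,y^r$ for which the functionals $A\mapsto A(2^{\zeta(y^j)})$ are independent. Choose $\chi=b\sum(2y_i-1)^2$, $b\in\mathbb N$, with $\chi>2$ outside $B$. Take the $y^j$ in $\{\chi<1\}$.

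Integer polynomials are dense in $C^2(B)$, a classical fact \cite{Fer80}: the iterates of $t\mapsto2t(1-t)$ converge to $\frac12$ on a complex neighbourhood of $\frac12$, so their closure contains all polynomials with dyadic coefficients. Let $\Psi_1\in\Z[y]$ be $C^2$-close to $s_*+\prod_j|y-y^j|^2$ on $B$, and let $\Psi=\Psi_1+\chi^M$ with $M$ large. Then $F_A$ has nondegenerate local minima near the $\zeta(y^j)$, with values as close to $0$ as we wish. Outside fixed small neighbourhoods of these points, $F_A(\zeta)/A(2^\zeta)$ is bounded below by a positive constant independent of the approximation. The $r$ minimal values have independent differentials with respect to $A$. So a small change of $A$ makes them all zero.
\end{proof}

Now put
\[\rho=f(x-x^*)(f(x-x^*)-1)\prod_{\ell\in\cL}\omega_\ell,\qquad e=\deg\rho,\qquad w=w_1w_2\rho .\]
The even number $e$ depends only on $n$. We fix $|J|+|J'|=2d-e$ with $\big||J|-|J'|\big|\leq2$. Let $Z$ be the set of zeros of $w$ in $\Gamma$, and $Y$ the set of zeros of $\rho$ in $\Omega$.

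A real point with $0\leq f(x-x^*)\leq1$ has the form
\begin{equation}\label{eq:tube}
x=x^*-td\bb+O\big(\sqrt{1+|t|d}\,\big),\qquad td\geq-O(1).
\end{equation}
So such points of $\Gamma$ lie in $\Omega$. With \eqref{eq:strip}, all zeros of $\rho$ in $\Gamma$ have $L\geq10\nu d$.

Each irreducible factor of $\rho$ defines a hyperplane or a graph over $y$. On each of them $Y$ contains a parametrized lattice cube whose side tends to infinity with $d$. For the graphs, take the integer $y$ for which $t$ in \eqref{eq:tube} is within a small constant of $1$. Consequently,
\begin{equation}\label{eq:dense}
\text{a polynomial of degree $O(1)$ vanishing on $Y$ is divisible by $\rho$.}
\end{equation}

\section{Deformations of the Grid}\label{sec:rank}

Let $U=(\cH_{\leq d})^n\times\cH_{\leq2d}$. By \cite[Sec.\ 5]{dDK21}, or by counting monomials,
\[\dim U=n\Big(\binom{n+d}n-n\Big)+N-n\binom{n+d}n+\binom n2=N-r .\]
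We regard $u=(g,h)\in U$ as the deformation $q(x_i)+g_i$, $w+h$. To first order the grid point $z$ moves by $-\xi(z)$, and the value of $w$ there changes by $\lambda_z(u)$, where
\[\xi_i=g_i/q'(x_i)\in\cH_{\leq2d},\qquad\lambda_z(u)=h(z)-\xi(z)\cdot\nabla w(z).\]
A \emph{projective field} is a vector field $\eta=\eta^0+\ell_0x$ with $\eta^0$ affine and $\ell_0$ a linear form. It gives the element of $U$ with
\[g_i=\eta_iq'(x_i)-d\ell_0q(x_i),\qquad h=\eta\cdot\nabla w-2d\ell_0w .\]
These elements and $(0,w)$ span a space $\cT$ of dimension at most $(n+1)^2$, on which $\lambda_z=0$ for all $z\in Z$. This section proves the following converse.

\begin{thm}\label{thm:rank}
For $u\in U$ we have $\dist(u,\cT)\lesssim\max_{z\in Z}\br z^{-2d}|\lambda_z(u)|$.
\end{thm}

When an error $\delta$ is given, $a\approx b$ means $\|a-b\|\lesssim\delta$. This implies the corresponding pointwise estimate on $\Omega$. On polynomials of degree $O(1)$, the norm of $\cH$ and the coefficient norm agree up to $\poly(d)$.

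\subsection{Order along parallel Hyperplanes}
Let $\omega$ be a polynomial in a linear form $\ell$ with simple real roots. A polynomial $F$ has \emph{order $j$ along $\omega$} if $\omega'F\in V_{\deg\omega+j}+(\omega)$. By partial fractions this means, in coordinates $(\ell,y)$, that
\begin{equation}\label{eq:order}
\deg\sum_{\omega(t)=0}t^bF(t,y)\leq b+1+j\qquad\text{for all }b\geq0 .
\end{equation}
A polynomial has least degree in its class modulo $\omega$ exactly when $\ell^{\deg\omega}$ does not divide its leading form. This gives a cancellation rule:
\begin{equation}\label{eq:cancel}
\begin{gathered}
\text{if $\sigma F$ has order $\deg\sigma$ and $\ell$ does not divide}\\
\text{the leading form of $\sigma$, then $F$ has order $0$.}
\end{gathered}
\end{equation}

We need a version on the grid. Let $\ell$ be $x_i$, $L$ or $L'$, with $\omega=q$, $w_1$ or $w_2$, and let $J_\ell$ be the set of roots. For $L$ and $L'$ use the spaces $\cN_a$ of Lemma~\ref{lem:sl2}. For $x_i$ let $\cN_a$ be the part of $\cH_a$ not involving $x_i$. Each $g\in\cH$ is a sum of polynomials $g_a(\ell)$ with values in $\cN_a$. For $j\in\{0,e\}$ put
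\[\cV_\ell^j=\Big\{g\in\cH_{\leq2d+e}:\sum_{t\in J_\ell}t^bg_a(t)=0\text{ whenever }b<a-1-j\Big\},\qquad\cV^j_i=\cV^j_{x_i}.\]
In degrees below $d$, bases of the $\cN_a$ are part of a basis of $\R[x]$ over $\R[\ell]$ compatible with the degree. So there, membership in $\cV_\ell^j$ is the same as having order $j$. Lagrange's identity
\begin{equation}\label{eq:lagrange}
\sum_{t\in J_\ell}\phi(t)/\omega'(t)=0\qquad(\deg\phi\leq|J_\ell|-2)
\end{equation}
shows that $\xi_i\in\cV_i^0$ and $\rho\xi_i\in\cV_i^e$.

Use the scaled variable $x_i/d$, $L/(\nu d)$ or $L'/(\nu d)$. In it, let $P_b$, $b<|J_\ell|$, be the monic orthogonal polynomials of the counting measure on $J_\ell$. For $L$ and $L'$ continue the sequence by $\omega$ times the powers of the scaled variable. Then $\cV_\ell^j$ is spanned by the $\cN_a\otimes P_b$ with $b\geq\min(a-1-j,|J_\ell|)$ and $a+b\leq2d+e$.

For $b\leq2d+e$, both the $P_b$ and the scaled $K_b$ satisfy three-term recurrences with bounded coefficients. The norm of the scaled $K_b$ is within $C^b$ of $(b/d)^{b/2}$. Hence on $\cH_{\leq T}$, $T\leq2d+e$, every coordinate projection with respect to the $\cN_a\otimes P_b$ has norm at most
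\[D_T=\poly(d)\,(Cd/T)^{CT}.\]
The same holds for the mixed basis that uses the $P_b$ in two variables $x_i,x_l$ and the $K_b$ in the others. In this basis both $\cV^j_i$ and $\cV^j_l$ are coordinate subspaces. Dropping the terms of degree $>T'$ gives
\begin{equation}\label{eq:trunc}
\dist(g,\cV_\ell^j\cap\cH_{\leq T'})\leq D_T\,\dist(g,\cH_{\leq T'})\qquad(g\in\cV_\ell^j\cap\cH_{\leq T}).
\end{equation}

\begin{lem}\label{lem:planar}
Let $h\in\cH_{\leq2d}$ and $g\in\cH_{\leq2d+e}$.
\begin{enumerate}[i)]
\item If $h-w_1'w_2g$ has norm at most $\delta$ on $\{w_1=0\}$, then $\dist(g,\cV_L^e)\lesssim\delta$. The same holds with the two families exchanged.
\item If $h$ has norm at most $\delta$ on $\{w_1w_2=0\}$, then $h\approx w_1w_2\tilde\rho$ with $\tilde\rho\in V_e$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:sl2} to $L_1$ and to $L_2$. This splits all functions in question into orthogonal components, compatibly with the degree. Each component is a polynomial of degree at most $5d$ in $L,L'$, measured by a product of two distributions $\beta_M$ with $nd/4\leq M\leq nd$. Lattice points with $|L_1|,|L_2|\leq C\nu d$ have weight $\asymp1$. By Lagrange interpolation, the norm of such a polynomial is $\asymp$ the size of its coefficients in the scaled variables. The same is true of its restriction to a line $L=j\in J$ or $L'=j\in J'$. Euclidean division by $w_1$ or $w_2$, and interpolation at $J$ or $J'$, lose at most $C^d$. Two divisions now give (ii).

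For (i) write $h=w_2h_1+h_2$, where $h_1\in\cH_{\leq|J|+e}$ and the components of $h_2$ have degree $<|J'|$ in $L'$. On each line $L=j$ the polynomial $w_2(h_1-w_1'g)+h_2$ is $\lesssim\delta$. Hence so is its quotient $h_1-w_1'g$ by $w_2$. In the decomposition for $L$ this says $g_a(j)\approx(h_1)_a(j)/w_1'(j)$, with $\deg(h_1)_a\leq|J|+e-a$. By \eqref{eq:lagrange} the inner products over $J$ of $g_a$ with the $P_b$, $b<\min(a-1-e,|J|)$, are $\lesssim\delta$. These $P_b$ have norm $\asymp1$ on $J$, so their coefficients in $g_a$ are $\lesssim\delta$.
\end{proof}

\subsection{Lowering the Degree}

\begin{lem}\label{lem:graded}
Let $2\leq c<d$ and $t<3c$. Let $\fa_b\subset\cG$ be generated by the $x_i^c$, $i\in I_b$, and let $g_b\in\fa_b$ have degree $t$ $(b=1,2)$. If $g_1+g_2$ and $g_1-g_2$ are within $\delta$ of the ideals $(L^c)$ and $(L'^c)$ respectively, then $\|g_b\|\leq C^t\delta$.
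\end{lem}
\begin{proof}
In this proof $\approx$ means an error of at most $C^t\delta$. After rescaling and a distortion by $C^t$, we may use the norm in which the $x^a/\sqrt{a!}$ are orthonormal. Let $\fa$ be $0$, $\fa_1$, $\fa_2$ or $\fa_1+\fa_2$. Apply Lemma~\ref{lem:sl2} to both classes, with $d$ replaced by $c$ where appropriate. As $n$ is large, $\cG/\fa$ is free over $\R[L,L']$ in degrees $\leq t$. Moreover it has generators $m$ such that the basis $m(L/\nu)^i(L'/\nu)^j/\sqrt{i!j!}$ is orthonormal up to a distortion $C^t$. Put $X=(L/\nu)^c/\sqrt{c!}$ and $X'=(L'/\nu)^c/\sqrt{c!}$. In $\cG/\fa$, multiplication by $X$ or $X'$ changes norms by at most $C^t$. Also $Xh+X'h'\approx0$ implies $h\approx X'm$ and $h'\approx-Xm$ for some $m$.

Write $g_1+g_2\approx Xh$ and $g_1-g_2\approx X'h'$. Adding and subtracting gives
\begin{align*}
h&\approx X'm_1,&h'&\approx-Xm_1&&\text{modulo }\fa_1,\\
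h&\approx X'm_2,&h'&\approx Xm_2&&\text{modulo }\fa_2 .
\end{align*}
Modulo $\fa_1+\fa_2$ we get $m_1\approx m_2\approx-m_1$. Since the $m_b$ have degree $<c$, they are $\approx0$. So $h$ and $h'$ are $\approx0$ modulo each $\fa_b$. They have degree $<2c$, so none of their monomials lies in both ideals. Hence $h,h'\approx0$.
\end{proof}

A \emph{pair field of order $j$} is a vector $\kappa$ with $\kappa_i=\sum_l\kappa_{il}$, where $\kappa_{il}=-\kappa_{li}\in\cV_i^j\cap\cV_l^j$ vanishes unless $i,l$ belong to the same class. It satisfies $L(\kappa)=L'(\kappa)=0$.

\begin{prop}\label{prop:descent}
Let $j\in\{0,e\}$, $\xi_i\in\cV_i^j$, $H\in\cV_L^j$ and $H'\in\cV_{L'}^j$, with $\|L(\xi)-H\|$, $\|L'(\xi)-H'\|\leq\delta$. Then
\[\xi\approx\eta+\kappa,\qquad H\approx F,\qquad H'\approx F',\]
where $\kappa$ is a pair field of order $j$, and $\eta_i,F,F'$ are elements of $\cV_i^j,\cV_L^j,\cV_{L'}^j$ of degree at most $10(j+1)$.
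\end{prop}
\begin{proof}
Suppose that all data have degree at most $T$, where $10(j+1)<T\leq2d+e$. We lower the degree to $0.9T$ by subtracting a pair field and making changes of norm at most $D_T^C\delta$. We call such quantities small. There are $O(\log d)$ such rounds, and the product of their factors $D_T^C$ is $\lesssim1$. So this proves the proposition.

Only components with $a\leq0.55T$ occur in an element of $\cV_\ell^j\cap\cH_{\leq T}$. Indeed, either $2a\leq T+1+j$ or $a\leq T-|J_\ell|$. So its parts in $\cH_t$ with $t>0.9T$ are divisible by $\ell^c$ in $\cG$, where $c=\lceil0.35T\rceil$. Put $G_b=\sum_{i\in I_b}\xi_i$. By Lemma~\ref{lem:graded}, these high parts of $G_1,G_2,H,H'$ are small.

Let $i<l$ belong to the class $I_b$. In the mixed basis for $x_i,x_l$, let $\pi_{il}$ be the projection onto the terms of total degree $>0.9T$ whose degrees in $x_i$ and $x_l$ are both at least $c$. It annihilates $\cV^j_{i'}\cap\cH_{\leq T}$ for $i'\neq i,l$, because $0.55T<2c$. Hence $\pi_{il}\xi_i+\pi_{il}\xi_l=\pi_{il}G_b$ is small. Let $\kappa_{il}$ be the coordinate projection of $\pi_{il}\xi_i$ onto $\cV_i^j\cap\cV_l^j$. After subtracting the resulting pair field from $\xi$, all $\pi_{il}\xi_i$ and $\pi_{il}\xi_l$ are small.

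Thus, up to small terms, the high parts of $\xi_i$ contain only monomials in which $x_i$ is the only variable of its class with exponent at least $c$. For different $i\in I_b$ these are orthogonal, and their sum is small. So each of them is small. Now apply \eqref{eq:trunc} to the $\xi_i$, $H$ and $H'$.
\end{proof}

The form $\ell_*$ has distinct coefficients and therefore detects pair fields.

\begin{lem}\label{lem:pair}
Let $\sigma=1$ or $\sigma=\rho/\omega_{\ell_*}$, and let $E=O(1)$ be an integer with $E>\deg\sigma+1$. Let $\kappa$ be a pair field of order $0$. Assume that for both $c=c_{\ell_*}$ and $c=c_{\ell_*}+1$ there is a $\phi_c\in V_{E-1}$ with $|\sigma\ell_*(\kappa)-\phi_c|\leq\delta$ on $\Omega\cap\{\ell_*=c\}$. Then $\dist(\kappa_{il},V_{50E})\lesssim\delta$ for all $i,l$.
\end{lem}
\begin{proof}
We have $\ell_*(\kappa)=\sum_{i<l}(i-l)\kappa_{il}$ and
\[\kappa_{il}=\sum_{|b-b'|\leq1}P_b(x_i)P_{b'}(x_l)\kappa^{bb'},\]
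with $\kappa^{bb'}$ affine in the other variables. Write $\Delta_v$ for the difference operator with step $v$, and $\Delta_i$ for the one in $x_i$. We shall use the following consequence of repeated summation. If $F$ is a function on $S^2$ with $\Delta_i^j\Delta_l^jF\lesssim\delta$ and $j=O(1)$, then $F$ is within $\lesssim\delta$ of a sum of two functions, each of degree $<j$ in one variable. So the part of its expansion in the $P_bP_{b'}$ with $b,b'\geq j$ is $\approx0$.

Fix $i<l$, and let $\mathbf e_a$ denote the unit vectors. Choose $v_1,v_2,v_3\in\ker\ell_*$ of the form $\mathbf e_i+\mathbf e_a-\mathbf e_{a'}-\mathbf e_{a''}$, and similarly $v_4,v_5,v_6$ with $l$ in place of $i$, such that all $20$ indices are distinct. Put $\mathfrak D_E=\prod_j\Delta_{v_j}^E$. For any other pair of indices, one of the $v_j$ involves neither of them. So $\mathfrak D_E$ annihilates $\phi_c$ and all terms of $\sigma\ell_*(\kappa)$ except the one for $i,l$.

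Start at a lattice point of $\{\ell_*=c\}$ near $\mu d\one$, and move in nearly equal amounts along $v_1,v_2,v_3$, and likewise along $v_4,v_5,v_6$. This reaches every value of $(x_i,x_l)\in S^2$. All other coordinates stay below $d/3$, and the distance from $\mu d\one$ stays below $2d$. So the differences used below only involve points of $\Omega\cap\{\ell_*=c\}$.

By (L1), the lattice vectors $v\in\ker\ell_*$ with zero entries at $i,l$ at which the leading form of $\sigma$ is nonzero span $\{\ell_*=x_i=x_l=0\}$. Fix a basis of such vectors. For each of them, $\Delta_v^{\deg\sigma+1}(\sigma\kappa_{il})$ is a nonzero integer multiple of $\partial_v\kappa_{il}$, a function of $x_i,x_l$ only. Hence $\Delta_i^{3E}\Delta_l^{3E}\partial_v\kappa_{il}\lesssim\delta$. It follows that
\[\kappa_{il}\approx\kappa'+\kappa'',\qquad\kappa'\in V_{6E+2},\]
where $\kappa''$ is a part of the above shape that is affine in $\ell_*$ for fixed $x_i,x_l$. On $\{\ell_*=c\}$ the function $\kappa''$ equals some $F_c(x_i,x_l)$ whose expansion involves only $|b-b'|\leq2$. Applying $\mathfrak D_{8E}\Delta_v^{\deg\sigma}$ also removes $\sigma\kappa'$ and gives $\Delta_i^{24E}\Delta_l^{24E}F_c\lesssim\delta$. So $F_c$ is within $\lesssim\delta$ of $V_{48E+2}$. Finally, $\kappa''$ is the linear interpolant in $\ell_*$ of the two functions $F_c$.
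\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}
Let $\delta$ be the maximum in the theorem. By \eqref{eq:point}, the function $z\mapsto\lambda_z(u)$ has norm $\lesssim\delta$ on $Z$. Put $G=L(\xi)$ and $G'=L'(\xi)$.

Step i): \emph{$G$ and $G'$ are close to polynomials of bounded degree.} On $\{w_1=0\}$ we have $\lambda_z(u)=h-w_1'w_2\rho G$, and similarly on $\{w_2=0\}$. By Lemma~\ref{lem:planar} and Proposition~\ref{prop:descent}, applied to $\rho\xi$, we get $\rho G\approx F$ with $F$ of degree $O(1)$ and order $e$ along $w_1$. In particular $F\lesssim\delta$ on $Y$. By Lemma~\ref{lem:cramer}, applied to \eqref{eq:order} and the evaluations on $Y$, we may assume that $F$ vanishes on $Y$. Then $F=\rho G_0$ with $G_0$ of order $0$, by \eqref{eq:dense} and \eqref{eq:cancel}.

For $g\in\cH_{\leq2d}$, Lemma~\ref{lem:sl2} and \eqref{eq:kraw} give $\|Lg\|\leq2\nu d\|g\|$. Since $|\rho|\geq1$ at the grid points with $L<10\nu d$, Chebyshev's inequality yields $\|g\|\leq2\|\rho g\|$. Hence $G\approx G_0$. In the same way $G'\approx G_0'$ with $G_0'$ of order $0$ along $w_2$.

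Step ii): \emph{So is $\xi$.} Choose $\varphi\in V_{|J|}$ and $\varphi'\in V_{|J'|}$ with $\varphi\equiv w_1'G_0$ modulo $w_1$ and $\varphi'\equiv w_2'G_0'$ modulo $w_2$. Then $h-\rho(w_2\varphi+w_1\varphi')$ lies in $\cH_{\leq2d}$ and is $\approx0$ on $\{w_1w_2=0\}$. By Lemma~\ref{lem:planar} it is $\approx w_1w_2\tilde\rho$ with $\tilde\rho\in V_e$. Evaluating $\lambda_z$ on $Y$ gives
\begin{equation}\label{eq:onY}
\tilde\rho-\xi\cdot\nabla\rho\lesssim\delta\qquad\text{on }Y .
\end{equation}
Proposition~\ref{prop:descent} with $j=0$ writes $\xi$, up to $\lesssim\delta$, as a field of degree at most $10$ plus a pair field. By \eqref{eq:onY} and Lemma~\ref{lem:pair} with $\sigma=\rho/\omega_{\ell_*}$, we get $\xi\approx\eta$ for a field $\eta$ of degree $O(1)$.

Step iii): \emph{The field $\eta$ can be taken to be projective.} Up to errors $\lesssim\delta$, the polynomials $\eta_i$, $L(\eta)$, $L'(\eta)$ have order $0$ along $q(x_i)$, $w_1$, $w_2$; for $\eta_i$ use \eqref{eq:trunc}. Also $\tilde\rho=\eta\cdot\nabla\rho$ on $Y$ up to such errors. By Lemma~\ref{lem:cramer} we may assume that all this holds exactly. By \eqref{eq:dense} and \eqref{eq:cancel}, $\ell(\eta)$ has order $0$ along $\omega_\ell$ for every $\ell\in\cL$. In other words, the restrictions of $\ell(\eta)$ to $\ell=c_\ell$ and $\ell=c_\ell+1$ have degree at most $2$, and their sum has degree at most $1$. Proposition~\ref{prop:descent} and Lemma~\ref{lem:pair}, now with $\delta=0$, $\sigma=1$ and $E=11$, show that $T=\deg\eta\leq550$.

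Let $\eta^{(t)}$ be the homogeneous parts of $\eta$. If $T\geq2$, then $\ell$ divides $\ell(\eta^{(T)})$ for all $\ell\in\cL$. So $\eta^{(T)}=h_0x$ with a form $h_0$, by (L2). If $T\geq3$, the terms of degree $T-1$ in the sum of the two restrictions give
\[(c_\ell+\tfrac12)h_0+\ell(\eta^{(T-1)})=0\qquad\text{on }\ker\ell .\]
For a triple, apply the linear relation between its members to these three equations. As the three hyperplanes $\ell=c_\ell+\frac12$ have no common point, $h_0$ vanishes on the common kernel. So $h_0=0$ by (L3), a contradiction. Thus $T\leq2$ and $\eta$ is projective.

Step iv): Subtract from $u$ the element of $\cT$ given by $\eta$. Now $\xi\approx0$, so $g\approx0$, and $h\approx0$ on $Z$. By Lemma~\ref{lem:planar}, $h\approx w_1w_2\tilde\rho$ for a new $\tilde\rho\in V_e$ with $\tilde\rho\lesssim\delta$ on $Y$. By Lemma~\ref{lem:cramer} and \eqref{eq:dense}, $\tilde\rho$ is within $\lesssim\delta$ of $\R\rho$. Hence $\dist(h,\R w)\lesssim\delta$.\qed

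\section{Lower Bounds on the Carath\'eodory Number}\label{sec:lower}

\begin{thm}\label{thm:rigid}
If $n$ is larger than an absolute constant and $d\geq d_0(n)$, there is a non-negative $p\in\cA$ with finitely many zeros, none of them on $x_0=0$, such that $HF_{\cZ(p)}\geq k$.
\end{thm}
\begin{proof}
Put $\bq(x)=(q(x_i))_i$ and $\tilde w=w_1w_2\prod_\ell\omega_\ell$, and let
\[\varepsilon=\frac{q(x_1^*)^2}{\tilde w(x^*)}\asymp\nu^{-2d},\qquad R=\nu^{-3d/2},\qquad r_0=\nu^{-d/10}.\]
For $u=(g,h)\in U$ with $\|u\|\leq R$, and for quadratic forms $A$ in a small fixed neighbourhood of $A^*$, consider
\[p=A(\bq+g)+\varepsilon(w+h)\in V_{2d}.\]

Step i): \emph{Away from $\Gamma$ and $x^*$.} Put $[x]=1+|x|_\infty/d$, so that $\br x\leq\nu[x]$. Let $x\in\R^n$ have distance at least $r_0$ from $\Gamma$. Then $r_0[x]^d\lesssim|\bq(x)|$, and \eqref{eq:point} gives
\[g(x)\lesssim\nu^{-d/2}[x]^d,\qquad\varepsilon h(x)\lesssim R[x]^{2d}.\]
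So $p=A(\bq)+\varepsilon w+o(|\bq|^2)$, uniformly. It remains to bound $\varepsilon|w|$ where $w<0$.

Suppose that $w_1$, $w_2$ or some $\omega_\ell$ is negative at $x$. Then, using \eqref{eq:strip}, one of $L,L'$ is at most $C\nu d[x]$ in modulus. So $w\lesssim\nu^d[x]^{2d}$ and $\varepsilon w=o(|\bq|^2)$.

Otherwise $x$ has the form \eqref{eq:tube}, and
\[\frac{\varepsilon|w(x)|}{|\bq(x)|^2}\leq\Pi:=\frac{|\tilde w(x)|}{\tilde w(x^*)}\cdot\frac{q(x_1^*)^2}{|\bq(x)|^2}.\]
We distinguish three cases.

(a) Let $t\leq\frac15$. By concavity, $\log(w_1w_2)$ lies below its tangent at $x^*$, whose slope along $\bb$ is $2+O(1/\nu)$. On $[x_1^*-\frac d4,\infty)$ we have $0<q'/q<0.85$, since $\log\frac73<0.85$. Using only the coordinate $q(x_1)$, we obtain
\[\Pi\leq\exp\big(-td/4+O(\sqrt{1+|t|d}\,)\big).\]

(b) If $|t-1|\leq1/\nu$, then $|x|\leq Cd$. So $w\lesssim1$ and $\Pi=o(1)$.

(c) In the remaining cases, comparing the linear factors one by one gives
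\[|\tilde w(x)|/\tilde w(x^*)\leq\exp(o(d))\,(1.01|1-t|+0.01)^{2d}.\]
The function $\gamma(s)=(q(\frac d2+sd)/q(x_1^*))^{1/d}$ is concave for $s\geq0$. By Stirling's formula $\gamma(0)\to\frac14$ and $\gamma(1)\to1$, and its asymptotic slope exceeds $\frac23$. For $\frac15\leq t<1$, the coordinate $x_1$ has $s=1-t+O(1/n)$, so $\gamma\geq0.24+0.75(1-t)$. For $t>1$, the coordinate $-x_2$ has $s\geq1.9(t-1)$, so $\gamma\geq0.24+1.2(t-1)$. In both cases $\Pi\leq\exp(o(d))\,0.98^{2d}=o(1)$.

Hence there are $R_1$ and $c>0$, depending only on $n$, such that $p\geq c|\bq|^2>0$ whenever $\dist(x,\Gamma)\geq r_0$ and $|x-x^*|\geq R_1$. In particular the part of $p$ of degree $2d$ is positive definite. We may assume that $R_1>|\zeta^j|$ for all $j$.

Step ii): \emph{Near $x^*$.} By \eqref{eq:point} and \eqref{eq:limits}, $p(x^*+\zeta)/q(x_1^*)^2$ converges to $F_A(\zeta)$. The convergence is locally uniform in complex $\zeta$ and uniform in complex $u$ and $A$. So $p$ has a nondegenerate critical point near each $x^*+\zeta^j$. By Lemma~\ref{lem:model} and the implicit function theorem, there is a holomorphic function $A(u)=A^*+o(1)$, real for real $u$, for which these $r$ critical values vanish. Their differentials with respect to $A$ are independent. From now on $A=A(u)$. For real $u$, the polynomial $p$ is non-negative on $|x-x^*|\leq R_1$ and has exactly $r$ zeros there.

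Step iii): \emph{Near $\Gamma$.} If $z\in\Gamma$ and $w(z)>0$, then the factors $L-j$, $L'-j$ and $\rho$ are nonzero integers at $z$. This gives $|w(z+\zeta)/w(z)-1|\leq\poly(d)|\zeta|$ for $|\zeta|\leq1$. On this ball we also have $h\lesssim R\br z^{2d}\leq\nu^{-d/2}\br z^d$. So if $w(z)>\br z^d$, then $p>0$ on the ball of radius $r_0$ around $z$.

Let $Z_1\supseteq Z$ be the set of the other grid points, and let $z\in Z_1$. On the complex unit ball around $z$ we have
\[w\lesssim\br z^d,\qquad g\lesssim R\br z^d,\qquad h\lesssim R\br z^{2d},\qquad\bq\lesssim1 .\]
For $z\in Z$ the first estimate holds because one of $|L(z)|$, $|L'(z)|$ is at most $C\nu d$. Cauchy's estimates give the same bounds for the derivatives on a smaller ball. The Jacobian of $\bq$ at $z$ is diagonal with entries $\asymp1$. So on the ball of radius $r_0$ around $z$ the Hessian of $p$ is invertible with inverse $\lesssim1$, and it is positive definite for real $u$ and $x$. In this ball $p$ has exactly one critical point, and $\bq+g$ has exactly one zero $z'$. Both depend holomorphically on $u$, and
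\[z'-z+\xi(z)\lesssim R^2\br z^{2d},\qquad\nabla p(z')=\varepsilon\nabla(w+h)(z')\lesssim\varepsilon\br z^d .\]
The critical value thus differs from $\varepsilon(w+h)(z')$ by $\lesssim\varepsilon^2\br z^{2d}$. By Taylor's formula, $(w+h)(z')$ differs from $w(z)+\lambda_z(u)$ by $\lesssim R^2\br z^{3d}$. Let $f_z(u)$ be the critical value divided by $\varepsilon\br z^{2d}$. Then, on the complex ball $\|u\|\leq R$,
\begin{equation}\label{eq:nearlinear}
f_z(u)-\br z^{-2d}(w(z)+\lambda_z(u))\quad\lesssim\quad\varepsilon+R^2\nu^d\quad\lesssim\quad\nu^{-d/2}R .
\end{equation}

Step iv): \emph{Choice of $u$.} The functionals $\br z^{-2d}\lambda_z$, $z\in Z_1$, have norm $\lesssim1$. They are at least $1$ on $u_0=(0,2^d(1+|x|^2/d^2)^d)$, and $\|u_0\|\lesssim1$. In particular $1\lesssim\dist(u_0,\cT)$. So on
\[U'=\R u_0\oplus(\cT+\R u_0)^\perp\]
we have $\|u\|\lesssim\dist(u,\cT)$. By Theorem~\ref{thm:rank} and \eqref{eq:nearlinear}, the functions $v\mapsto f_z(Rv)/R$ on $U'$ are as in Lemma~\ref{lem:vertex}, with $K\lesssim1$ and $\kappa\lesssim\nu^{-d/2}$. The constants hidden here are absolute, so $\kappa\leq1/(100K^4)$ if $n$ is large.

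We obtain a real $u\in U'$ such that all $f_z(u)\geq0$ and the differentials of the vanishing $f_z$ span the dual of $U'$. By Steps i)--iii), the corresponding $p$ is non-negative with finitely many zeros, all of them affine.

Finally, regard $u$ and $A$ as independent variables again. The critical values at the zeros of $p$ then have differentials of rank $\dim U'+r$. The differential of a critical value is the evaluation, at the critical point, of the variation of $p$. Hence
\[HF_{\cZ(p)}\geq\dim U'+r\geq(N-r)-(n+1)^2+r=k .\]
The homogenization of $p$ is the required form.
\end{proof}

\section{The Carath\'eodory Number}

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for every $n\geq n_0$ and all $d\geq d_0(n)$.
\begin{enumerate}[i)]
\item If $n$ is even, then
\[\cat_{n,2d}\quad=\quad\binom{n+2d}n-(n+1)^2 .\]
If $n$ is odd, then $\cat_{n,2d}$ is this number or one more.
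\item The maximum of $\cat$ on $\partial\cS$ is $\binom{n+2d}n-(n+1)^2$.
\item There is a non-negative form $p$ of degree $2d$ with finitely many real zeros, such that every form of degree $2d$ vanishing on them is a linear combination of the $x_i\partial_jp$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:zero} there is an $s\in\partial\cS$ with $s(p)=0$ and $\cat(s)\geq k$. Proposition~\ref{prop:tower} gives (ii), (iii) and the assertion for odd $n$. Theorem~\ref{thm:hairy} gives the assertion for even $n$.
\end{proof}

Under the apolarity pairing, $l_x$ corresponds to the $2d$-th power of a linear form \cite{Rez92}. So for even $n$ as above, every sum of $2d$-th powers of real linear forms in $n+1$ variables is a sum of $\binom{n+2d}n-(n+1)^2$ such powers, and this number cannot be lowered. We end with the affine moment problem.

\begin{cor}\label{cor:affine}
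Let $n$ and $d$ be as in Theorem~\ref{thm:main}, and consider moment functionals on $\R[x_1,\dots,x_n]_{\leq2d}$.
\begin{enumerate}[i)]
\item On every $\mathcal X\subseteq\R^n$ with non-empty interior, some moment functional needs at least $\binom{n+2d}n-(n+1)^2$ atoms.
\item On $\R^n$, all moment functionals outside a nowhere dense set need at most $\cat_{n,2d}$ atoms, and those in a non-empty open set need exactly that many.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), move the zeros of the polynomial from Theorem~\ref{thm:rigid} into $\mathcal X$ by an affine map and use Lemma~\ref{lem:zero}.

For (ii), the functionals with at most $\cat_{n,2d}$ atoms in $\R^n$ form a semialgebraic set. It is dense in $\cS$, since atoms can be moved off the hyperplane $x_0=0$. So its complement in $\cS$ is nowhere dense. The set $\{\cat=\cat_{n,2d}\}$ is open in $\cS$ and therefore meets the interior of this semialgebraic set.
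\end{proof}

\end{document}
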